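# Twin vertices and a conserved product: a short proof of Okubo's q-Painlevé VI theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okubo showed that the coefficients of a mutation-periodic quiver with eight vertices satisfy the q-Painlevé VI equation, with six explicit conserved quantities. We deduce the full theorem from two facts visible in the quiver: twin vertices keep the ratio of their coefficients, and the product of all coefficients is constant. The mutation rule at a single vertex is then the equation. A weighted form of the second fact also proves Okubo's theorems on q-Painlevé I, II and III. Only the definition of mutation is assumed.

## 1. Previous work and what is new

The main result of Okubo [O2, Theorem 4.9] realizes the q-Painlevé VI equation of Jimbo and Sakai [JS] by coefficient mutation. The other three theorems of that paper (4.3, 4.5 and 4.7 in the arXiv numbering) treat q-Painlevé I, II and III. Cases I and II go back to Okubo [O1] and Hone–Inoue [HI].

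There are three existing approaches.

* **Integrating a Y-system** [HI, O2]. For q-Painlevé VI, Okubo combines eight mutation relations into four coupled nonlinear recurrences, the Y-system. He forms three products of these in which the nonlinear factors cancel. He integrates the first product, uses it to eliminate unknowns from the other two, and integrates those. Finally he substitutes into the Y-system. For I–III he exhibits rational first integrals and checks them against the respective Y-systems.
* **Affine Weyl groups.** Bershtein, Gavrylenko and Marshakov [BGM] realize the symmetry groups of the q-Painlevé equations by mutations and permutations. They identify the dynamics case by case through changes of variables. Okubo and Suzuki [OS] extend this to higher order.
* **Geometry.** Mizuno [M1, M2] identifies cluster transformations with the symmetries of Sakai's surfaces through toric models.

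The last two approaches prove much more than Okubo's theorem and need more preparation. Okubo's is the most elementary complete proof of his statement that I know.

**What is new here is the proof.** No Y-system is integrated and no first integral has to be guessed. The six constants come from two sequences of period two and one geometric progression, all read off from the arrows. The nonlinear recurrence is first written down in the last step, a substitution that is also the last step of Okubo's proof. For I–III, the checks of rational first integrals are replaced by a few additions of integers.

The invariants themselves are known. Twin ratios and the total product occur among the Casimir functions of [BGM]; see also [D, OS]. Lemma 2 below is the standard fact that Casimir monomials remain monomials under mutation [FG, M1]. Its rule for exponents is the rule for mutating a grading [G]. Everything we use is proved here, including the periodicity of the quivers.

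## 2. Setting and statement

A *seed* is a quiver without loops or 2-cycles, with a coefficient $u_i$ at each vertex $i$. Cluster variables do not affect the coefficients, so we omit them. *Mutation at $k$* [FZ], in the convention of [O2], is the following involution.

* Multiply $u_i$ by $1+u_k$ for each arrow $i\to k$, and divide $u_i$ by $1+u_k^{-1}$ for each arrow $k\to i$. Then invert $u_k$.
* Add an arrow $i\to j$ for each path $i\to k\to j$, cancel 2-cycles, and reverse the arrows at $k$.

A vertex not adjacent to $k$ keeps its coefficient and its arrows. Hence mutations at pairwise nonadjacent vertices commute and can all be computed from the original seed.

For each quiver below, a *step* consists of mutating at pairwise nonadjacent vertices $1,\dots,h$ and then renaming the vertex $\nu(i)$ as $i$, for a given permutation $\nu$. A step restores the quiver and is invertible. An initial seed at time $1$ therefore gives a seed $u(n)$ for every $n\in\mathbb Z$. Okubo keeps the names and moves the mutation sites by $\nu$, which is the same process.

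We take the initial coefficients to be positive reals, and all square roots to be positive. This loses nothing. The constants below are Laurent monomials in the fourth roots of the initial coefficients. So every assertion is a rational identity in these fourth roots, and it holds identically once it holds for positive values.

### The q-Painlevé VI quiver

Okubo's quiver (also drawn in [OS, Figure 1]) is

$$
\begin{array}{ccc}
\{1,4\}&\longrightarrow&\{6,7\}\\
\uparrow&&\downarrow\\
\{5,8\}&\longleftarrow&\{2,3\}
\end{array}
$$

Each displayed arrow stands for four arrows, one from each vertex of the first pair to each vertex of the second. The two vertices of a pair are called *twins*. Here $h=4$ and $\nu:(1,\dots,8)\mapsto(5,6,7,8,4,3,2,1)$.

The arrows created by mutating at $1,4$ cancel those created by mutating at $2,3$. Thus the four mutations just reverse the square. The renaming reflects the square, and so restores the quiver.

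Write $y_n,z_n,Y_n,Z_n$ for the coefficients at $1,2,3,4$ at time $n$. The other four vertices have just been mutated, so

$$
u(n)=\bigl(y_n,\ z_n,\ Y_n,\ Z_n,\ Z_{n-1}^{-1},\ Y_{n-1}^{-1},\ z_{n-1}^{-1},\ y_{n-1}^{-1}\bigr).\tag{1}
$$

**Theorem 1** (Okubo). *Put $P_n=y_nz_nY_nZ_n$. The quantities $c_1,\dots,c_6$ defined by*

$$
\begin{aligned}
c_1^2&=P_{n+1}/P_n, & c_2&=P_n\,c_1^{-2n},\\
c_3^2&=y_{2n+1}z_{2n+1}y_{2n}z_{2n}\,c_1^{-(4n+1)}, & c_4^2&=\frac{y_{2n}z_{2n}}{y_{2n+1}z_{2n+1}}\,c_1,\\
c_5^2&=y_{2n+1}Y_{2n+1}y_{2n}Y_{2n}\,c_1^{-(4n+1)},\qquad & c_6^2&=\frac{y_{2n}Y_{2n}}{y_{2n+1}Y_{2n+1}}\,c_1
\end{aligned}\tag{2}
$$

*do not depend on $n$. Each $x\in\{y,z,Y,Z\}$ satisfies the q-Painlevé VI equation*

$$
x_{n+1}x_{n-1}=K\,c_1^{2n}\,\frac{(x_n+1)(r_nx_n+1)}{(x_n+a_nc_1^n)(x_n+b_nc_1^n)}\qquad(n\in\mathbb Z),\tag{3}
$$

*with the following parameters, where $\alpha_n=c_3c_4^{(-1)^n}$ and $\beta_n=c_5c_6^{(-1)^n}$.*

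| $x$ | $K$ | $r_n$ | $a_n$ | $b_n$ |
|---|---|---|---|---|
| $y$ | $c_2^{-1}c_3^2c_5^2$ | $c_2/(\alpha_n\beta_n)$ | $\alpha_n$ | $\beta_n$ |
| $z$ | $c_2c_3^2c_5^{-2}$ | $\beta_n/\alpha_n$ | $\alpha_n$ | $c_2/\beta_n$ |
| $Y$ | $c_2c_3^{-2}c_5^2$ | $\alpha_n/\beta_n$ | $c_2/\alpha_n$ | $\beta_n$ |
| $Z$ | $c_2^3c_3^{-2}c_5^{-2}$ | $\alpha_n\beta_n/c_2$ | $c_2/\alpha_n$ | $c_2/\beta_n$ |

## 3. Proof of Theorem 1

**Twins keep their ratio.** The twins $5,8$ have the same arrows, so a step multiplies their coefficients by the same factor. The same holds for $6,7$. By (1), this says that

$$
y_n/Z_n\quad\text{and}\quad z_n/Y_n\quad\text{have period two.}\tag{4}
$$

**The product of all coefficients is constant.** Two arrows enter each vertex $k$ and two leave it. Mutation at $k$ therefore multiplies the product of the other coefficients by $(1+u_k)^2/(1+u_k^{-1})^2=u_k^2$. This exactly compensates for inverting $u_k$. By (1), the product of all coefficients is $P_n/P_{n-1}$. Hence

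$$
P_n=c_2c_1^{2n}\tag{5}
$$

with $c_1,c_2$ constant.

Now

$$
(y_nz_n)^2=P_n\,\frac{y_n}{Z_n}\,\frac{z_n}{Y_n},\qquad
(y_nY_n)^2=P_n\,\frac{y_n}{Z_n}\,\frac{Y_n}{z_n},
$$

so $y_nz_nc_1^{-n}$ and $y_nY_nc_1^{-n}$ have period two, by (4) and (5). The last four expressions in (2) are the product and the quotient of the even and odd values of these two sequences. They are therefore constant, and

$$
y_nz_n=\alpha_nc_1^n,\qquad y_nY_n=\beta_nc_1^n.\tag{6}
$$

**The mutation rule is the equation.** Let $x$ be one of $y,z,Y,Z$, let $x^*$ be its twin, and let $v,v^*$ be the other two. By (1), the mutation rule at the vertex that will carry $x_{n+1}$ reads

$$
x_{n+1}=\frac1{x^*_{n-1}}\cdot\frac{(1+x_n)(1+x_n^*)}{(1+1/v_n)(1+1/v_n^*)}.
$$

By (5) and (6), we have $x_n^*=r_nx_n$ and $\{v_n,v_n^*\}=\{a_nc_1^n/x_n,\ b_nc_1^n/x_n\}$, with $r_n,a_n,b_n$ as in the table. So the rule is (3) with $K=a_nb_n/r_{n-1}$. This is the tabulated value, because $\alpha_n\alpha_{n-1}=c_3^2$ and $\beta_n\beta_{n-1}=c_5^2$. ∎

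**Remark (all parameters occur).** Given any positive $c_1,\dots,c_6,y_0,y_1$, solve (5) and (6) for $z_n,Y_n,Z_n$ at $n=0,1$. Then (1) at $n=1$ is an initial seed with these constants and initial values.

**Remark (the Jimbo–Sakai form).** Use the row $x=y$. Put $p=c_1^{-2}$, $t=p^k$, $f=-1/y_{2k}$ and $g=-1/y_{2k-1}$, and let a bar denote $k\mapsto k+1$. Then (3) becomes

$$
\frac{g\bar g}{B_3B_4}=\frac{(f-tA_1)(f-tA_2)}{(f-A_3)(f-A_4)},\qquad
\frac{f\bar f}{A_3A_4}=\frac{(\bar g-tB_1)(\bar g-tB_2)}{(\bar g-B_3)(\bar g-B_4)},
$$

where $(A_i)=(\alpha_0^{-1},\beta_0^{-1},1,r_0)$ and $(B_i)=((c_1\alpha_1)^{-1},(c_1\beta_1)^{-1},1,r_1)$. This is the system of [JS]. Its constraint $B_1B_2/(B_3B_4)=p\,A_1A_2/(A_3A_4)$ holds because both sides equal $p/c_2$.

## 4. The equations I, II and III

This section is not needed for Theorem 1. It proves the three remaining theorems of [O2].

### The quivers

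A number over an arrow denotes its multiplicity.

**Case I.** Here $h=1$ and $\nu(i)=i+1 \pmod 4$. The arrows are

$$
2\to1,\quad 4\to1,\quad 1\xrightarrow{2}3,\quad 3\xrightarrow{3}2,\quad 2\xrightarrow{2}4,\quad 4\to3 .
$$

Mutation at $1$ adds two arrows $2\to3$ and two arrows $4\to3$. The result is

$$
3\to2,\quad 1\to2,\quad 2\xrightarrow{2}4,\quad 4\xrightarrow{3}3,\quad 3\xrightarrow{2}1,\quad 1\to4,
$$

which is the image of the first list under $\nu$.

**Case II.** Here $h=1$ and $\nu(i)=i+1\pmod 5$. The arrows are

$$
2\to1,\ \ 5\to1,\ \ 1\to3,\ \ 1\to4,\ \ 3\xrightarrow{2}2,\ \ 4\xrightarrow{2}3,\ \ 2\to5,\ \ 3\to5,\ \ 5\to4 .
$$

Mutation at $1$ adds an arrow from each of $2,5$ to each of $3,4$. The result is again the image under $\nu$:

$$
3\to2,\ \ 1\to2,\ \ 2\to4,\ \ 2\to5,\ \ 4\xrightarrow{2}3,\ \ 5\xrightarrow{2}4,\ \ 3\to1,\ \ 4\to1,\ \ 1\to5 .
$$

**Case III.** Here $h=2$ and $\nu:(1,\dots,6)\mapsto(3,4,5,6,2,1)$. Place the vertices in the cyclic order $(1,4,5,2,3,6)$ and draw an arrow from each vertex to the next two. The arrows created by mutating at $1$ cancel those created by mutating at $2$. Reversing the arrows at $1$ and $2$ gives the same construction for the cyclic order $(3,6,2,4,5,1)$, which is the image under $\nu$.

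In each case put $y_n=u_1(n)$. In Case III also put $z_n=u_2(n)$.

**Theorem 2** ([O2]; for I and II see also [O1, HI]). *In each case the $c_i$ below do not depend on $n$, and the stated equations hold for all $n\in\mathbb Z$.*

**(I)** *With $t_n=y_{n-1}y_n^2y_{n+1}/(1+y_n)$, $\;c_1=t_{n+2}/t_{n+1}$ and $c_2=t_{n+1}c_1^{-(n+1)}$,*

$$
y_{n+1}y_{n-1}=c_2c_1^n\,\frac{y_n+1}{y_n^2}.
$$

**(II)** *With $t_n=y_{n-1}y_ny_{n+1}/(1+y_n)$, $\;c_1^2=t_{n+3}/t_{n+1}$, $\;c_2^2=t_{2n+1}t_{2n+2}c_1^{-(4n+3)}$ and $c_3^2=t_{2n+2}/(c_1t_{2n+1})$,*

$$
y_{n+1}y_{n-1}=c_2c_3^{(-1)^n}c_1^n\,\frac{y_n+1}{y_n}.
$$

**(III)** *With $t_n=y_nz_n$ and*

$$
c_1^2=\frac{t_{n+2}}{t_n},\quad
c_2^2=\frac{y_{n+2}y_n(1+z_{n+1}^{-1})^2}{z_{n+2}z_n(1+y_{n+1}^{-1})^2},\quad
c_3^2=\frac{t_{2n}t_{2n+1}}{c_1^{4n+1}},\quad
c_4^2=\frac{c_1t_{2n}}{t_{2n+1}},
$$

*we have*

$$
y_{n+1}y_{n-1}=c_2c_3^2c_1^{2n}\,\frac{y_n+1}{y_n\bigl(y_n+c_3c_4^{(-1)^n}c_1^n\bigr)}.
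$$

*The sequence $z_n$ satisfies the same equation with $c_2^{-1}$ in place of $c_2$.*

Writing out $t_n$ gives the constants exactly as they appear in [O2].

### Weighted products

For an integer vector $w$, put $M_n(w)=\prod_iu_i(n)^{w_i}$.

**Lemma 2.** *Suppose that at each mutated vertex $k$ the sums $\sum_{i\to k}w_i$ and $\sum_{k\to i}w_i$, taken over arrows, have a common value $s_k$. Obtain $w'$ by replacing each such $w_k$ by $s_k-w_k$ and then renaming the vertices. Then $M_{n+1}(w')=M_n(w)$.*

*Proof.* Mutation at $k$ multiplies the weighted product over the other vertices by $(1+u_k)^{s_k}/(1+u_k^{-1})^{s_k}=u_k^{s_k}$. The factor at $k$ changes from $u_k^{w_k}$ to $u_k^{w_k-s_k}$. ∎

Write $w\mapsto w'$ in this situation. For the three quivers the rule is as follows.

| Case | Condition | $w'$ |
|---|---|---|
| I | $s=w_2+w_4=2w_3$ | $(w_2,w_3,w_4,\ s-w_1)$ |
| II | $s=w_2+w_5=w_3+w_4$ | $(w_2,w_3,w_4,w_5,\ s-w_1)$ |
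| III | $s=w_3+w_6=w_4+w_5$ | $(w_3,w_4,w_5,w_6,\ s-w_2,\ s-w_1)$ |

The vector $\mathbf 1=(1,\dots,1)$ is fixed in each case, so the total product $q=M_n(\mathbf 1)$ is constant. Consequently, if $m$ steps take $w$ to $w-\mathbf 1$, then $M_{n+m}(w)=q\,M_n(w)$.

### Proof of Theorem 2

In Cases I and II, the last vertex carries $1/y_{n-1}$, and the mutation rule gives $u_2(n)=y_{n+1}/(1+y_n)$. So in all three cases $t_n=M_n(w)$, where $w$ is the first vector in the corresponding line:

$$
\begin{aligned}
\text{I:}\quad&(2,1,0,-1)\mapsto(1,0,-1,-2),\\
\text{II:}\quad&(1,1,0,0,-1)\mapsto(1,0,0,-1,-1)\mapsto(0,0,-1,-1,-2),\\
\text{III:}\quad&(1,1,0,0,0,0)\mapsto(0,0,0,0,-1,-1)\mapsto(0,0,-1,-1,-1,-1).
\end{aligned}
$$

Each line ends at $w-\mathbf 1$. Thus $t_{n+1}=qt_n$ in Case I, and $t_{n+2}=qt_n$ in Cases II and III. It follows that every $c_i$ defined through $t_n$ is constant, and that in the three cases respectively

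$$
t_n=c_2c_1^n,\qquad t_n=c_2c_3^{(-1)^n}c_1^n,\qquad t_n=c_3c_4^{(-1)^n}c_1^n .
$$

The first two formulas are equations (I) and (II).

In Case III the vector $(1,0,1,0,1,0)$ is also fixed. Since $q=c_1^2$, there is a constant $c>0$ with $u_1u_3u_5=c_1c$ and $u_2u_4u_6=c_1/c$ at all times. As $u_5(n)=1/z_{n-1}$ and $u_6(n)=1/y_{n-1}$, the mutation rules at vertices $3$ and $4$ read

$$
y_{n+1}=c_1c\,z_{n-1}\frac{1+y_n^{-1}}{1+z_n^{-1}},\qquad
z_{n+1}=\frac{c_1}{c}\,y_{n-1}\frac{1+z_n^{-1}}{1+y_n^{-1}}.
$$

Their quotient shows that $c_2=c$. Substitute $z_j=t_j/y_j$ in the first rule and $y_j=t_j/z_j$ in the second. Since $c_1t_{n-1}t_n=c_3^2c_1^{2n}$, we obtain the two equations of (III). ∎
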